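\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}
\newtheorem{pr}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\Lq}{L^{q(\cdot)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The uniform classification of variable Lebesgue spaces]
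{The uniform classification of variable Lebesgue spaces and the maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the variable Lebesgue spaces over non-atomic measure spaces up to uniform homeomorphism, for arbitrary measurable exponents $1\le p(\cdot)\le\infty$. A complete invariant is the essential range of the exponent, with the point $2$ added unless this range lies in $\{1,\infty\}$. We also determine when one such space is a uniform retract of another, and when it embeds into another in the coarse Lipschitz, coarse or uniform sense. Finally, we describe the variable Lebesgue spaces which are isomorphic, or uniformly homeomorphic, to one with a bounded Hardy--Littlewood maximal operator. In particular, every exponent for which this operator is bounded becomes log-H\"older continuous after a change of variables.
\end{abstract}

\maketitle

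\section{Introduction}
By a measure space $(\Omega,\mu)$ we mean a standard Borel space with a non-zero, $\sigma$-finite, non-atomic measure; the basic example is $\R^n$. An exponent is any measurable function $p(\cdot):\Omega\to[1,\infty]$. Its essential infimum and supremum are denoted by $p_-$ and $p_+$. The real Banach lattice $\Lp=\Lp(\Omega)$ is given by the norm
$$\|f\|:=\inf\{\lambda>0:\rho_p(f/\lambda)\le1\},\qquad \rho_p(f):=\int_\Omega|f(x)|^{p(x)}d\mu,$$
where $t^\infty:=0$ for $t\le 1$ and $t^\infty:=\infty$ for $t>1$.

On $\R^n$ we have the Hardy--Littlewood maximal operator
$$Mf(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f|,$$
with $Q$ running over cubes. We write $p(\cdot)\in\PP$ if it is bounded on $\Lp(\R^n)$.

Membership in $\PP$ depends on how the values of the exponent are arranged in $\R^n$. The Banach space $\Lp$ does not change when they are rearranged. This leads to the problem studied here.

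\begin{pr}\label{problem}
Which features of $p(\cdot)$ are determined by the metric geometry of $\Lp$? Which variable Lebesgue spaces can be realized on $\R^n$ with a bounded maximal operator?
\end{pr}

\subsection{Background}
We begin with the class $\PP$. The following theorem collects results of Diening, Cruz-Uribe, Fiorenza, Neugebauer and others; see \cite[Th.~4.3.8 and 4.7.1]{DHHR}, and \cite{CF} for the history.

\begin{theorem}\label{logH}
If $p(\cdot)\in\PP$, then $p_->1$. Conversely, suppose that $p_->1$ and that $v:=1/p$ is log-H\"older continuous, that is, for some constants $C$ and $v_\infty$,
$$|v(x)-v(y)|\le\frac{C}{\log(e+1/|x-y|)},\qquad |v(x)-v_\infty|\le \frac{C}{\log(e+|x|)}.$$
Then $p(\cdot)\in\PP$.
\end{theorem}

The class $\PP$ is much larger than the log-H\"older class, and it contains discontinuous exponents \cite{L1}. For $1<p_-\le p_+<\infty$ it was described by Diening \cite{D} through averaging operators, and by Lerner \cite{L2} through conditions on the exponent. Further criteria were obtained in \cite{L3,GOR,L4}, the last being a single integral test. These results concern an exponent in given coordinates. They do not tell whether the new exponents produce new spaces.

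Now we recall some facts from the nonlinear theory; see \cite{BL,BaL}. Two Banach spaces are uniformly homeomorphic if there is a bijection between them which is uniformly continuous in both directions. By results of Lindenstrauss and Enflo, $L^p$ and $L^q$ with $1\le p<q<\infty$ are not uniformly homeomorphic. Ribe \cite{R1} proved that uniformly homeomorphic spaces have the same finite-dimensional subspaces, up to a constant. On the other hand, he showed in \cite{R2} that if $p_k\downarrow1$, then $(\bigoplus L^{p_k})_{\ell^1}$ is uniformly homeomorphic, and not isomorphic, to its direct sum with $L^1$. This construction was extended by Aharoni and Lindenstrauss \cite{AL}, applied to dense sets of exponents by Gao, Jackson and Sar\i{} \cite{GJS}, and developed into a general technique by Kalton \cite{K}.

The role of the essential range of a bounded exponent was recognized in the linear theory. Hern\'andez and Ruiz \cite{HR} showed that it is the set of those $s$ for which $\ell^s$ embeds in $\Lp$ as a sublattice. Ben Yaacov \cite{BY}, continuing the work of Poitevin, used variable Mazur maps to prove that it determines a separable non-atomic space $\Lp$ up to arbitrarily small perturbations of the exponent. Such perturbations give homeomorphisms between balls, but they are not uniformly continuous on the whole space. We are not aware of an earlier nonlinear classification of these spaces.

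\subsection{Our contribution}
The invariant we need is the following.

\begin{definition}
Let $R(p)$ be the essential range of $p(\cdot)$, that is, the compact set of all $s\in[1,\infty]$ such that $\mu(p^{-1}(U))>0$ for every neighbourhood $U$ of $s$. Set
$$\Sigma(p):=\begin{cases}R(p),&R(p)\subset\{1,\infty\},\\ R(p)\cup\{2\},&\text{otherwise.}\end{cases}$$
\end{definition}

A map $F$ between Banach spaces is coarse Lipschitz if $\|Ff-Fg\|\le L\|f-g\|+L$ for some $L$. Every uniformly continuous map is coarse Lipschitz \cite[Prop.~1.11]{BL}. We call $Y$ a \emph{uniform retract} of $X$ if there are uniformly continuous maps $J:Y\to X$ and $S:X\to Y$ with $SJ=I$. We call it a \emph{coarse retract} if there are coarse Lipschitz $J,S$ such that $SJ-I$ is bounded. If $JS-I$ is bounded too, the spaces are \emph{quasi-isometric}.

We write $X\sim Y$ if for every $0<\alpha<1$ there is a bijection $F:X\to Y$ such that both $F$ and $F^{-1}$ satisfy an estimate
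\begin{equation}\label{holder}
\|Ff-Fg\|\le C\max\big(\|f-g\|,\|f-g\|^\alpha\big).
\end{equation}
This is an equivalence relation. It is implied by linear isomorphism and is preserved by finite direct sums.

In the next three theorems $X=\Lp$ and $Y=\Lq$ are arbitrary variable Lebesgue spaces, possibly over different measure spaces. The first one is the classification.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ and $Y$ are uniformly homeomorphic;
\item $X$ and $Y$ are quasi-isometric;
\item $X\sim Y$;
\item $\Sigma(p)=\Sigma(q)$.
\end{enumerate}
\end{theorem}

Thus the uniform classes correspond bijectively to the compact subsets of $[1,\infty]$ containing $2$, together with the three sets $\{1\}$, $\{\infty\}$, $\{1,\infty\}$. The dimension, the regularity of the exponent and its distribution play no role. The non-reflexive and non-separable cases $p_-=1$ and $p_+=\infty$ are included. One cannot take $\alpha=1$ in \eqref{holder}; see Remark~\ref{sharp}.

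We deduce Theorem \ref{main} from its one-sided version.

\begin{theorem}\label{retr}
The following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ is a uniform retract of $X$;
\item $Y$ is a coarse retract of $X$;
\item $X\oplus Y\sim X$;
\item $\Sigma(q)\subset\Sigma(p)$.
\end{enumerate}
\end{theorem}

Embeddings can be described completely as well. Set
$$\Lambda(p):=R(p)\cup[\min(p_-,2),2]\quad\text{if }p_+<\infty,\qquad \Lambda(p):=[1,\infty]\quad\text{if }p_+=\infty.$$
A coarse Lipschitz embedding is a coarse Lipschitz map which also satisfies $\|Ff-Fg\|\ge L^{-1}\|f-g\|-L$. Coarse and uniform embeddings are understood in the usual sense \cite{MN2}.

\begin{theorem}\label{emb}
{\rm(a)} The following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ admits a coarse Lipschitz embedding into $X$;
\item the finite-dimensional subspaces of $Y$ embed linearly into $X$ with uniformly bounded distortion;
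\item $R(q)\subset\Lambda(p)$.
\end{enumerate}
{\rm(b)} The space $Y$ embeds coarsely into $X$ if and only if it embeds uniformly into $X$, if and only if $q_+\le\max(2,p_+)$.
\end{theorem}

Part (a) says that, among variable Lebesgue spaces, Ribe's theorem has an exact converse.

We turn to the second question in Problem \ref{problem}. A \emph{change of variables} $\sigma:\Omega'\to\Omega$ is a Borel bijection between sets of full measure such that $\sigma$ and $\sigma^{-1}$ preserve null sets. It induces a lattice isometry between $\Lp(\Omega)$ and $L^{p\circ\sigma}(\Omega')$. Below, an interval may be a single point.

\begin{theorem}\label{max}
Let $p(\cdot)$ be an exponent on $\Omega$, and let $n\ge1$.

{\rm(a)} There is a change of variables $\sigma:\R^n\to\Omega$ with $p\circ\sigma\in\PP$ if and only if $R(p)$ is an interval contained in $(1,\infty]$. In this case one can arrange that $1/(p\circ\sigma)$ agrees a.e.\ with a H\"older continuous function which converges exponentially fast at infinity.

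{\rm(b)} The following are equivalent:
\begin{enumerate}[(i)]
\item $\Lp$ is uniformly homeomorphic to some $\Lq(\R^n)$ with $q(\cdot)\in\PP$;
\item $\Lp$ is isomorphic to some $\Lq(\R^n)$ with $q(\cdot)\in\PP$;
\item for some closed interval $I\subset(1,\infty]$, either $R(p)=I$, or $R(p)=I\cup\{2\}$ and $I\ne\{\infty\}$.
\end{enumerate}
\end{theorem}

So log-H\"older continuity, although far from necessary in fixed coordinates, is necessary and sufficient up to a change of variables. Theorems \ref{main} and \ref{max} also give the following.

\begin{cor}
If $p(\cdot),q(\cdot)\in\PP$, possibly in different dimensions, then $\Lp$ and $\Lq$ are uniformly homeomorphic if and only if $p_-=q_-$ and $p_+=q_+$.
\end{cor}

Two cases remain outside our results.

\begin{que}
What is the classification when the measure has atoms? The essential range is no longer sufficient, since $\ell^p$ and $L^p$ are not uniformly homeomorphic for $1\le p<\infty$, $p\neq2$ (see \cite[Ch.~10]{BL}).
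\end{que}

\begin{que}
What is the classification for exponents taking values below $1$? Our proof that $\Sigma(p)$ is an invariant uses local convexity.
\end{que}

Section \ref{s2} outlines the argument, and Section \ref{s3} contains preliminary facts. The homeomorphisms are constructed in Section \ref{s4}, and Theorems \ref{main} and \ref{retr} are proved in Section \ref{s5}. Sections \ref{s6} and \ref{s7} contain the proofs of Theorems \ref{emb} and \ref{max}.

\section{A sketch of the proof}\label{s2}
The proof of Theorem \ref{retr} has four steps. The first two give the homeomorphism and follow the scheme of Ribe \cite{R2}. The last two give the obstruction.

\vskip 2mm\noindent{\bf Step 1.}
If $q(\cdot)$ is finite and takes values in $R(p)$, we find disjoint bands $X_1,X_2,\dots$ in $X$ such that $X_k$ is a copy of $Y$ with the exponent multiplied by a factor $1+O(1/k)$. The Mazur map between $Y$ and $X_k$ is then almost Lipschitz on the ball of radius $e^k$.

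\vskip 2mm\noindent{\bf Step 2.}
On the sphere of radius $e^k$ we make room for $Y$ by the shift $Y\to X_k\to X_{k+1}\to\cdots$. Two consecutive shifts are joined by a rotation. There is no fixed sequence space along which the bands are summed, so we rotate pointwise, in the plane with the $\ell^{q(x)}$ norm. All maps then preserve the modular, and no constant depends on $p_+$.

\vskip 2mm\noindent{\bf Step 3.}
If $s\in\Sigma(q)$, the spaces $\ell^s_m$ are uniformly complemented in $Y$. If $Y$ is a coarse retract of $X$, an averaging argument yields a bounded linear factorization, through an ultrapower of $X$, of an operator on $\ell^s_m$ with trace at least $m/2$.

\vskip 2mm\noindent{\bf Step 4.}
If $s\notin\Sigma(p)$, every such operator has trace $O(m^{1-\gamma})$ for some $\gamma>0$.

\section{Preliminaries}\label{s3}
The letter $C$ denotes constants which may change from line to line. For Banach lattices we refer to \cite[Sections 1.d and 1.f]{LT}, and for variable Lebesgue spaces to \cite[Ch.~3]{DHHR}. We recall that $\|f\|\le1$ if and only if $\rho_p(f)\le1$, and that $\int|fg|\le2\|f\|_{\Lp}\|g\|_{L^{p'(\cdot)}}$. The lattice $\Lp$ is $p_-$-convex and $p_+$-concave, since the functions $t\mapsto t^{p(x)/p_-}$ are convex and the functions $t\mapsto t^{p(x)/p_+}$ are concave.

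\subsection{Changes of variables}
Any two measure spaces in our sense are related by a change of variables \cite[Th.~17.41]{Ke}. If $\sigma:\Omega'\to\Omega$ is such a map and $w$ is the density of $\mu\circ\sigma$, then $f\mapsto w^{1/(p\circ\sigma)}f\circ\sigma$ preserves the modular. This is the isometry mentioned in the Introduction.

\begin{lemma}\label{disj}
Given countably many sets $E_i$ of positive measure, there are pairwise disjoint sets $A_i\subset E_i$ of finite positive measure. Their total measure can be made arbitrarily small.
\end{lemma}

\begin{proof}
Choose $B_i\subset E_i$ with $\mu(B_1)$ small and $0<\mu(B_{i+1})\le\mu(B_i)/3$, and take $A_i:=B_i\setminus\bigcup_{j>i}B_j$.
\end{proof}

\subsection{Some complemented subspaces}
For bounded exponents, facts of the following kind can be found in \cite{HR}.

\begin{lemma}\label{sub}
Let $X=\Lp$.
\begin{enumerate}[(i)]
\item If $R(p)\not\subset\{1,\infty\}$, then $X$ contains a complemented copy of $\ell^2$, and $X\cong X\oplus L^2$.
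\item If $p_+=\infty$, then $X$ contains a complemented copy of $\ell^\infty$, and $X\cong X\oplus L^\infty$.
\item If $s\in\Sigma(p)$, there are operators $A_m:\ell^s_m\to X$ and $B_m:X\to\ell^s_m$, bounded uniformly in $m$, with $B_mA_m=I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a set $A$ of finite positive measure on which $1<a\le p\le b<\infty$. Then $L^b(A)\subset\Lp(A)\subset L^a(A)$. By Khintchine's inequality, the span of a Rademacher sequence on $A$ is Hilbertian, and the orthogonal projection onto it maps $L^a(A)$ boundedly into $L^b(A)$.

(ii) If $\mu\{p=\infty\}>0$, then $X$ obviously contains $\ell^\infty$. Otherwise take disjoint sets $A_k\subset\{k\le p<\infty\}$ of finite positive measure, and put $f_k:=(2^k\mu(A_k))^{-1/p}\chi_{A_k}$. Then $\sum\rho_p(f_k)=1$ and $\rho_p(2f_k)\ge1$, so the pointwise sums $\sum a_kf_k$ form a copy of $\ell^\infty$. It is complemented because $\ell^\infty$ is injective. It remains to recall that $L^\infty\cong\ell^\infty$ \cite{P}.

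(iii) By (i) we may assume that $s\in R(p)$. Take disjoint sets $E_1,\dots,E_m$ of finite positive measure on which $|1/p-1/s|\le1/\log_2(2m)$. Put
$$f_i:=\mu(E_i)^{-1/p}\chi_{E_i},\qquad g_i:=\mu(E_i)^{-1/p'}\chi_{E_i}.$$
If $s_1$ is the essential infimum of $p$ on $\bigcup E_i$, then $\|\sum a_if_i\|\le\|a\|_{s_1}\le2\|a\|_s$. In the same way, $\|\sum a_ig_i\|_{L^{p'(\cdot)}}\le2\|a\|_{s'}$. Since $\int f_ig_j=\delta_{ij}$, we can take $A_ma:=\sum a_if_i$ and $B_mf:=(\int fg_i)_{i\le m}$.
\end{proof}

\subsection{Mazur maps}
Two finite exponents $p(\cdot),q(\cdot)$ on the same space are \emph{$\e$-close} if $\max(p/q,q/p)\le1+\e$. The Mazur map from $\Lp$ to $\Lq$ is
$$Uf:=\sgn(f)|f|^{p/q}.$$
Its inverse is the Mazur map in the opposite direction, and $\rho_q(Uf)=\rho_p(f)$. For bounded exponents its uniform continuity on balls was proved in \cite{BY}. We need an estimate which does not involve $p_+$.

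\begin{lemma}\label{mazur}
Let $p(\cdot)$ and $q(\cdot)$ be $\e$-close, $\e\le1/2$. Then $U$ maps the unit ball onto the unit ball and the unit sphere onto the unit sphere, and
$$\|Uf-Ug\|\le12\|f-g\|^{1-\e}\qquad(\|f\|,\|g\|\le1).$$
\end{lemma}

\begin{proof}
The balls correspond because the modular is preserved. For $\lambda>1$ we have $\rho_p(\lambda^{1/2}f)\le\rho_q(\lambda Uf)$. Hence $\|Uf\|<1$ implies $\|f\|<1$. By symmetry, the spheres correspond.

Let $d:=\|f-g\|$. We may assume that $0<d\le1$. Set
$$\kappa:=p/q,\qquad m:=\max(|f|,|g|),\qquad w:=\max(m,|f-g|/d).$$
Since $\kappa\le2$, we have $|Uf-Ug|\le2m^{\kappa-1}|f-g|$ wherever $m>0$. Where $\kappa\ge1$, this is at most $2dw^\kappa$. Where $\kappa<1$, the inequality $|f-g|\le2m$ shows that it is at most $4|f-g|^\kappa\le4d^\kappa w^\kappa$. As $\kappa\ge1-\e$, in both cases $|Uf-Ug|\le4d^{1-\e}w^\kappa$. Finally,
$$\rho_q(w^\kappa)=\rho_p(w)\le\rho_p(f)+\rho_p(g)+\rho_p((f-g)/d)\le3,$$
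and so $\|w^\kappa\|_{\Lq}\le3$ by convexity.
\end{proof}

\section{An absorption theorem}\label{s4}

\begin{prop}\label{absorb}
Let $X=\Lp(\Omega)$ and $Y=\Lq(\Omega')$. Suppose that $q(x)\in R(p)\setminus\{\infty\}$ for almost all $x$. Then $X\oplus Y\sim X$.
\end{prop}

\begin{proof}
Fix $0<\alpha<1$, and set $\e_k:=(1-\alpha)/(2k)$ for $k\ge1$.

\vskip 1mm
\emph{Approximate copies of $Y$ in $X$.}
Define $\delta_k$ by $e^{2\delta_k}=1+\e_k$, and consider those sets
$$D_{k,i}:=\{x\in\Omega':i\delta_k\le\log q(x)<(i+1)\delta_k\}$$
which have positive measure. Each of them contains a point $x$ with $q(x)\in R(p)$, and for this point the set $\{|\log p-\log q(x)|<\delta_k\}$ has positive measure. By Lemma~\ref{disj}, these sets contain subsets $A_{k,i}$ of positive measure which are disjoint for distinct pairs $(k,i)$. Put $A_k:=\bigcup_iA_{k,i}$. Gluing changes of variables $D_{k,i}\to A_{k,i}$, we obtain a change of variables $\sigma_k:\Omega'\to A_k$ such that $p_k:=p\circ\sigma_k$ is $\e_k$-close to $q$.

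Given exponents $r_1,r_2,\dots$ on $\Omega'$, let $L(r_1,r_2,\dots)$ be the variable Lebesgue space of sequences $(f_j)$ with the modular $\sum_j\rho_{r_j}(f_j)$. The band of $X$ over $\bigcup A_k$ is isometric to
$$Z:=L(p_1,p_2,\dots),$$
and $Y\oplus Z$ is isomorphic to
$$Z_0:=L(q,p_1,p_2,\dots),$$
whose coordinates we number from $0$. The complementary band of $X$ can be left fixed. Hence it suffices to find a bijection $F:Z_0\to Z$ such that $F$ and $F^{-1}$ satisfy \eqref{holder}.

\vskip 1mm
\emph{Rotations.}
Let $O_\theta(a,b):=(a\cos\theta+b\sin\theta,\,b\cos\theta-a\sin\theta)$. For $1\le s<\infty$ let $|\cdot|_s$ be the $\ell^s$ norm on $\R^2$, and define
$$T_{\theta,s}v:=\frac{|v|_s}{|O_\theta v|_s}\,O_\theta v,\qquad T_{\theta,s}0:=0.$$
This map is homogeneous, preserves $|\cdot|_s$, and has the inverse $T_{-\theta,s}$. It coincides with $O_\theta$ for $\theta=0$ and $\theta=\pi/2$. The norms $|\cdot|_s$ are uniformly equivalent to the Euclidean norm. Therefore the inequality
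\begin{equation}\label{normal}
\Big\|\frac u{\|u\|}-\frac{u'}{\|u'\|}\Big\|\le\frac{2\|u-u'\|}{\|u\|},
\end{equation}
which is valid in every normed space, gives
\begin{equation}\label{rot}
|T_{\theta,s}v-T_{\theta',s}v'|_s\le C\big(|v-v'|_s+|\theta-\theta'||v|_s\big)
\end{equation}
with an absolute constant $C$.

For $k\ge1$ let
$$W_k:=L(q,p_1,\dots,p_{k-1},q,q,\dots),\qquad V_k:=L(p_1,\dots,p_{k-1},q,q,\dots),$$
with coordinates numbered from $0$ and from $1$, respectively. Define $G_{k,\theta}:W_k\to V_k$ by
$$G_{k,\theta}(f_0,f_1,\dots):=\big(f_1,\dots,f_{k-1},\,T_{\theta,q(\cdot)}((-1)^kf_0,f_k),\,f_{k+1},\dots\big).$$
Here $T_{\theta,q(x)}$ acts at each point $x$, and its two components occupy the places $k$ and $k+1$. The map $G_{k,\theta}$ is a homogeneous bijection which preserves the modular, and hence the norm. By \eqref{rot}, on the unit ball
\begin{equation}\label{G}
\|G_{k,\theta}f-G_{k,\theta'}g\|\le C(\|f-g\|+|\theta-\theta'|),
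\end{equation}
and the inverse maps satisfy the same estimate.

\vskip 1mm
\emph{A path of maps between the spheres.}
Let $U_k:Z_0\to W_k$ and $U_k':V_k\to Z$ be the Mazur maps. In both cases the exponents are $\e_k$-close. For $k\le t\le k+1$ set
$$H_t:=U_k'\circ G_{k,\frac\pi2(t-k)}\circ U_k.$$
The two definitions at $t=k+1$ agree. Indeed, both maps leave $f_1,\dots,f_k$ unchanged, put $(-1)^{k+1}f_0$ in the place $k+1$, and move $f_j$ to the place $j+1$ for $j\ge k+1$; each moved coordinate is transformed by the Mazur map between its old and new exponents.

Thus, for every $t\ge1$, $H_t$ is a bijection between the unit spheres of $Z_0$ and $Z$. Lemma~\ref{mazur}, applied twice, and \eqref{G} show that for unit vectors $u,v$,
\begin{equation}\label{H}
\|H_tu-H_{t'}v\|\le C\big(\|u-v\|+|t-t'|\big)^{1-2\e_k}
\end{equation}
when $t,t'\in[k,k+1]$. Since $\e_{k+1}\le\e_k$, the triangle inequality extends \eqref{H} to $t,t'\in[k,k+2]$. The same holds for $H_t^{-1}$.

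\vskip 1mm
\emph{The homeomorphism.}
Let $\tau(r):=\max(1,\log r)$, and define
$$Ff:=\|f\|\,H_{\tau(\|f\|)}(f/\|f\|),\qquad F0:=0.$$
This is a norm-preserving bijection, and $F^{-1}$ is given by the same formula with $H_t^{-1}$. So it is enough to estimate $F$.

Let $r:=\|f\|\ge r':=\|g\|$ and $d:=\|f-g\|$. If $d\ge r/2$, then $\|Ff-Fg\|\le2r\le4d$. Suppose that $d<r/2$. Then $r'>r/2$ and, by \eqref{normal},
$$\|f/r-g/r'\|\le2d/r,\qquad 0\le\tau(r)-\tau(r')\le2d/r<1.$$
Let $k$ be the integer part of $\tau(r')$. Then $\tau(r),\tau(r')\in[k,k+2]$ and $r\le e^{k+2}$. By \eqref{H},
$$\|Ff-Fg\|\le d+Cr(d/r)^{1-2\e_k}=d+Cr^{2\e_k}d^{1-2\e_k}.$$
Here $r^{2\e_k}\le e^3$ and $\alpha\le1-2\e_k\le1$. This proves \eqref{holder}.
\end{proof}

\begin{remark}\label{sharp}
Let $p(x)=1+x$ on $(0,1)$. By Proposition \ref{absorb}, $\Lp\sim\Lp\oplus L^1$. The space $\Lp$ is separable, and it is the dual of the closure of the bounded functions in $L^{p'(\cdot)}$. Hence it has the Radon--Nikod\'ym property, and $L^1$ does not embed into it by a bi-Lipschitz map \cite[Ch.~7]{BL}. Thus \eqref{holder} cannot hold for both $F$ and $F^{-1}$ with $\alpha=1$.
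\end{remark}

\section{Proof of Theorems \ref{main} and \ref{retr}}\label{s5}

\subsection{Linearization}
Fix a free ultrafilter $\UU$ on $\mathbb N$, and let $X_\UU$ be the corresponding ultrapower of $X$. The next lemma combines the rescaling argument of Heinrich and Mankiewicz \cite{HM} with the averaging of derivatives used by Johnson, Maurey and Schechtman \cite{JMS}. It requires no differentiability properties of $X$.

\begin{lemma}\label{lin}
Let $E$ be an $m$-dimensional normed space and $X$ a Banach space. Suppose that $J:E\to X$ and $S:X\to E$ are coarse Lipschitz with constant $L$, and that $SJ-I$ is bounded. Then there are linear operators $A:E\to X_\UU$ and $B:X_\UU\to E$ such that
$$\|A\|\le2L,\qquad\|B\|\le L,\qquad\tr(BA)\ge m/2.$$
\end{lemma}

\begin{proof}
The maps
$$J_0(a):=\big(J(ka)/k\big)_k\in X_\UU,\qquad S_0\big((x_k)_k\big):=\lim_\UU S(kx_k)/k$$
are $L$-Lipschitz, and $S_0J_0=I$. Identify $E$ with $\R^m$, let $K:=[0,1]^m$, and fix a small $\delta>0$. Convolve $J_0$ with a smooth compactly supported approximate identity, and replace the convolution integral by a fine Riemann sum. This gives a smooth map $J_1:E\to X_\UU$, with values in a finite-dimensional subspace, such that $\|J_1-J_0\|\le\delta$ and $\|DJ_1\|\le2L$ on $K$.

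Let $V\subset X_\UU$ be any finite-dimensional subspace containing the range of $J_1$. Convolution on $V$ gives a smooth $L$-Lipschitz map $S_V:V\to E$ with $\|S_V-S_0\|\le\delta$. The map $\Phi:=S_VJ_1$ satisfies $\|\Phi(a)-a\|\le(L+1)\delta$ on $K$. If $\delta$ is small enough, depending only on $E$ and $L$, then all coordinates of $\Phi(a)-a$ are at most $1/4$ in absolute value. Integrating in the $i$th variable first, we get $\int_K\partial_i\Phi_i\ge1/2$. Hence there is $a_V\in K$ such that
$$\tr\big(DS_V(J_1a_V)\,DJ_1(a_V)\big)\ge m/2.$$
Take an ultrafilter on the set of these subspaces $V$ which refines the order filter given by inclusion. Along it, let $a:=\lim a_V$ and $Bz:=\lim DS_V(J_1a_V)z$ for $z\in X_\UU$. Since $DJ_1$ is continuous, $A:=DJ_1(a)$ and $B$ have the required properties.
\end{proof}

\subsection{A trace estimate}

\begin{lemma}\label{trace}
Let $s\in[1,\infty]$, $s\ne2$. Let $Z$ be a Banach lattice which is either $c$-concave for some $c<s$, or $b$-convex for some $b>s$. Then there are $C,\gamma>0$ such that
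$$|\tr(BA)|\le Cm^{1-\gamma}\|A\|\|B\|$$
for all $m$ and all operators $A:\ell^s_m\to Z$ and $B:Z\to\ell^s_m$.
\end{lemma}

\begin{proof}
Convexity and concavity are dual to each other \cite[Prop.~1.d.4]{LT}. Passing to the adjoints if necessary, we may assume that $s>2$. Let $\|A\|=\|B\|=1$, and put $x_k:=Ae_k$ and $y_k:=B^*e_k$. Then $\tr(BA)=\sum\langle x_k,y_k\rangle$. We denote by $r_k$ independent random signs.

Suppose that $Z$ is $c$-concave. We may assume that $2\le c<s$, so that $Z$ has cotype $c$ \cite[Prop.~1.f.3]{LT}. Then
\begin{equation}\label{cot}
\Big(\sum\|x_k\|^c\Big)^{1/c}\le C\,\E\Big\|\sum r_kx_k\Big\|\le Cm^{1/s},
\end{equation}
and therefore $|\tr(BA)|\le\sum\|x_k\|\le Cm^{1-1/c+1/s}$.

Suppose that $Z$ is $b$-convex, where we may assume that $s<b<\infty$. Khintchine's inequality and $b$-convexity give
$$\Big\|\Big(\sum|x_k|^2\Big)^{1/2}\Big\|\le C\,\E\Big\|\sum r_kx_k\Big\|\le Cm^{1/s},\qquad \Big\|\Big(\sum|x_k|^b\Big)^{1/b}\Big\|\le Cm^{1/b}.$$
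Fix $t\in(2,s)$, and write $1/t=\theta/2+(1-\theta)/b$. By H\"older's inequality in lattices \cite[Prop.~1.d.2]{LT},
\begin{equation}\label{xk}
\Big\|\Big(\sum|x_k|^t\Big)^{1/t}\Big\|\le Cm^{1/s-\gamma},\qquad\gamma:=(1-\theta)\Big(\frac1s-\frac1b\Big)>0.
\end{equation}
Next, let $\xi_k$ be independent symmetric $t'$-stable variables, normalized so that $\E|\sum a_k\xi_k|=\|a\|_{t'}$. They have a finite moment of order $s'$, because $s'<t'<2$. Hence
\begin{equation}\label{yk}
\Big\|\Big(\sum|y_k|^{t'}\Big)^{1/t'}\Big\|=\Big\|\E\Big|\sum\xi_ky_k\Big|\Big\|\le\E\Big(\sum|\xi_k|^{s'}\Big)^{1/s'}\le Cm^{1/s'}.
\end{equation}
By H\"older's inequality again, $|\sum\langle x_k,y_k\rangle|$ is at most the product of the left-hand sides of \eqref{xk} and \eqref{yk}.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem \ref{retr}]
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear.

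Assume (iv). Split $Y$ into the bands over $\{q=2\}$, over $\{q=\infty\}$ and over the remaining set. If the first band is non-zero, then $2\in\Sigma(p)$, so $R(p)\not\subset\{1,\infty\}$, and $X$ absorbs this band by Lemma \ref{sub}(i). If the second is non-zero, then $p_+=\infty$, and $X$ absorbs it by Lemma \ref{sub}(ii). On the remaining set $q(x)\in R(p)\setminus\{\infty\}$ a.e., so Proposition \ref{absorb} applies. This gives (iii).

Assume (ii), and let $s\in\Sigma(q)$. Compose the two coarse Lipschitz maps with the operators from Lemma \ref{sub}(iii) for $Y$, and apply Lemma \ref{lin}. We obtain uniformly bounded operators $A_m:\ell^s_m\to X_\UU$ and $B_m:X_\UU\to\ell^s_m$ with
\begin{equation}\label{big}
\tr(B_mA_m)\ge m/2\qquad(m\ge1).
\end{equation}
Suppose that $s\notin\Sigma(p)$.

If $s\ne2$, let $X_1$ and $X_2$ be the bands of $X$ over $\{p<s\}$ and $\{p>s\}$. Since $R(p)$ is closed and does not contain $s$, we have $X=X_1\oplus X_2$, where $X_1$ is zero or $c$-concave with $c<s$, and $X_2$ is zero or $b$-convex with $b>s$. These properties pass to ultrapowers. The trace in \eqref{big} is the sum of the traces of two operators which factor through $(X_1)_\UU$ and $(X_2)_\UU$. By Lemma \ref{trace} it is $o(m)$, a contradiction.

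If $s=2$, then $R(p)\subset\{1,\infty\}$. Hence $X_\UU$ is the direct sum of an $L^1$-space and a $C(K)$-space, one of which may be zero. By Grothendieck's theorem \cite[Ch.~3]{DJT}, the $2$-summing norms of $B_m$ are bounded. So the Hilbert--Schmidt norms of $B_mA_m$ are bounded, and $\tr(B_mA_m)\le C\sqrt m$. This contradicts \eqref{big} as well, and (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (iii)$\Rightarrow$(i)$\Rightarrow$(ii). If (ii) holds, each space is a coarse retract of the other, and Theorem \ref{retr} gives (iv). If (iv) holds, the same theorem gives $X\sim X\oplus Y\sim Y$.
\end{proof}

\section{Embeddings}\label{s6}
Call a map a \emph{strong embedding} if it is both a coarse and a uniform embedding. Linear embeddings and the homeomorphisms in \eqref{holder} are strong embeddings and coarse Lipschitz embeddings. We first record two facts about linear embeddings.

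\begin{lemma}\label{linemb}
Every space $\Lq$ embeds linearly into $\ell^\infty$. If $1\le a<2$ and $a<q(x)\le2$ a.e., then $\Lq$ embeds linearly into $L^a$.
\end{lemma}

\begin{proof}
The norm of $f$ is the supremum of the norms of its restrictions to $\{q=\infty\}$ and to the sets $\{q\le N\}$, $N\in\mathbb N$. The corresponding bands are an $L^\infty$-space and separable spaces, and each of them embeds isometrically into $\ell^\infty$. This proves the first claim.

For the second, since $L^2$ embeds into $L^a$, we may assume that $q<2$. Let $\Phi(u):=\min(u^a,u^2)$. For $t\ge0$,
$$\frac{(2-q)(q-a)}{2-a}\int_0^\infty\Phi(tu)\,\frac{du}{u^{1+q}}=t^q.$$
Hence $f(x)\mapsto uf(x)$ embeds $\Lq$ into the Orlicz space $L^\Phi=L^a+L^2$ over a measure space of infinite measure. The latter is isomorphic to a subspace of $L^a$ \cite[Th.~2.f.1]{LT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
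If $p_+=\infty$, then $Y$ embeds linearly into $X$ by Lemmas \ref{linemb} and \ref{sub}(ii), and all the conditions hold. So let $p_+<\infty$.

\vskip 1mm
(a) The implication (i)$\Rightarrow$(ii) is Ribe's theorem \cite{R1}, in its standard form for coarse Lipschitz embeddings (see \cite{HM,BaL}).

Assume (iii), and let $a:=\min(p_-,2)\in\Sigma(p)$. By Lemma \ref{linemb}, the band of $Y$ over $\{a<q\le2\}$ embeds linearly into $L^a$. On the complementary band $Y'$ the exponent takes values in $\Sigma(p)$. Thus $Y$ embeds linearly into $X\oplus Y'\oplus L^a$, and $X\oplus Y'\oplus L^a\sim X$ by Theorem \ref{retr}. This gives (i), with an embedding which is also strong.

Assume (ii), and suppose that $s\in R(q)\setminus\Lambda(p)$. By Lemma \ref{sub}(iii), there are operators $A:\ell^s_m\to X$ with $\|a\|_s\le\|Aa\|\le C\|a\|_s$, where $C$ is independent of $m$. If $s<2$, this is impossible, because $X$ has type $\min(p_-,2)>s$ \cite[Prop.~1.f.3]{LT}.

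Let $s>2$. Split $X=X_1\oplus X_2$ as in the proof of Theorem \ref{retr}, and write $A=A_1+A_2$ accordingly. By \eqref{cot}, $\|A_1e_k\|\le Cm^{1/s-1/c}$ for at least half of the indices $k$. Given $N$, take $m$ so large that $N$ of these norms have sum at most $1/2$. On the corresponding coordinates $A_2$ is bounded below by $1/2$. We obtain vectors $x_1,\dots,x_N\in X_2$ equivalent to the basis of $\ell^s_N$, uniformly in $N$. In particular, $X_2\ne0$.

The lattice $X_2$ is $b$-convex and $t$-concave, where $s<b\le t:=p_+$. For $D\subset\{1,\dots,N\}$ put $g_D:=(\sum_{k\in D}|x_k|^2)^{1/2}$. By the Maurey--Khintchine inequality \cite[Th.~1.d.6]{LT}, $\|g_D\|$ is comparable to $(\#D)^{1/s}$. Let $D$ be a random set containing each index independently with probability $\theta$. Rosenthal's inequality \cite{Ro} for sums of non-negative independent variables gives, pointwise,
$$(\E\,g_D^t)^{1/t}\le C\theta^{1/2}\Big(\sum_{k\le N}|x_k|^2\Big)^{1/2}+C\Big(\sum_{k\le N}|x_k|^t\Big)^{1/t}.$$
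Take norms, and use $t$-concavity on the left and $b$-convexity for the last term. For large $N$ we get
$$(\theta N)^{1/s}\le C\theta^{1/2}N^{1/s}+CN^{1/b}.$$
Letting $N\to\infty$ yields $\theta^{1/s}\le C\theta^{1/2}$ for all $0<\theta<1$. This is false, since $s>2$. Hence (iii) holds.

\vskip 1mm
(b) Let $r:=\max(2,p_+)$, and suppose that $q_+\le r$. We apply the snowflake map of Mendel and Naor \cite[Rem.~5.10]{MN1} at each point. For $u\in\R$ set
$$Tf(x,u):=\begin{cases}c(x)\big(1-e^{iuf(x)}\big)|u|^{-(q(x)+1)/r},&q(x)<r,\\ f(x)\chi_{[0,1]}(u),&q(x)=r,\end{cases}$$
where $c(x)^{-r}:=\int_\R|1-e^{iu}|^r|u|^{-q(x)-1}du$. Then $\|Tf-Tg\|_{L^r}^r=\rho_q(f-g)$, and this number lies between $\|f-g\|^{q_-}$ and $\|f-g\|^{q_+}$. So $Y$ embeds strongly into $L^r$. Since $r\in\Lambda(p)$, the space $L^r$ embeds strongly into $X$ by the proof of (a).

Conversely, suppose that $q_+>r$, and take a finite $s\in\Lambda(q)$ with $s>r$. We have just seen that $L^s$ embeds strongly into $Y$ and that $X$ embeds strongly into $L^r$. A coarse or uniform embedding of $Y$ into $X$ would therefore give one of $L^s$ into $L^r$. By a theorem of Mendel and Naor \cite{MN2}, there is no such embedding when $s>r\ge2$.
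\end{proof}

\section{The maximal operator}\label{s7}

\subsection{Making an exponent continuous}
The main part of Theorem \ref{max} is a statement about measurable functions. We write $[v]_\beta$ for the H\"older seminorm of order $\beta$.

\begin{prop}\label{cont}
Let $u:\Omega\to[a,b]$ be a measurable function with essential range $[a,b]$. Then there are a change of variables $j:\Omega\to\R^n$ and a function $v:\R^n\to[a,b]$ such that
$$v\circ j=u\ \text{ a.e.},\qquad [v]_{1/7}<\infty,\qquad |v(x)-a|\le C2^{-|x|}.$$
\end{prop}

Passing to an equivalent measure, we assume that $\mu(\Omega)=1$. A \emph{chart} of a set $A\subset\Omega$ is a change of variables from $A$ onto a bounded Borel subset of $\R^n$. We first show that a set on which $u$ oscillates little can be spread over a fixed part of any cube. The cube concentric with $Q$ and of half its side length is denoted by $\frac12Q$.

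\begin{lemma}\label{block}
There are $c,C>0$, depending only on $n$, with the following property. Let $\mu(A)>0$, let $u(A)$ lie in an interval of length $\delta$, and let $Q$ be a cube of side length $\ell$. Then there is a chart $j:A\to\frac12Q$ such that $|j(A)|\ge c|Q|$ and, for $\omega,\omega'$ outside a null set,
$$|u(\omega)-u(\omega')|\le C\delta\big(|j(\omega)-j(\omega')|/\ell\big)^{1/6}.$$
\end{lemma}

\begin{proof}
By scaling we may assume that $\mu(A)=1$, $0\le u\le1$ on $A$, and $\frac12Q=[0,1]^n$. Take Borel sets $E_1,E_2,\dots$ separating the points of $A$. Let $\Pi_k$ be the partition of $A$ generated by $E_1,\dots,E_k$ and by the preimages under $u$ of the dyadic intervals of length $2^{-k}$. It has at most $4^k$ cells, and their measures tend to zero uniformly because $\mu$ is non-atomic. Discard the null cells, and assign to the others nested subintervals of $[0,1]$ whose lengths equal their measures. This defines a measure-preserving change of variables $\iota:A\to[0,1]$.

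Now we insert gaps. Let $T_k$ be the set of endpoints in $(0,1)$ of the intervals assigned to $\Pi_k$, and put
$$h(t):=t+\sum_{k\ge1}8^{-k}\,\#(T_k\cap[0,t]).$$
This function maps $[0,1]$ injectively into $[0,2]$. It preserves the measure of sets, since $h(t)-t$ is a pure jump function. Suppose that $\iota(\omega)$ and $\iota(\omega')$ are not endpoints, and that $\omega,\omega'$ are first separated by $\Pi_k$. Then $|h\iota(\omega)-h\iota(\omega')|\ge8^{-k}$ and $|u(\omega)-u(\omega')|\le2^{1-k}$. Hence
\begin{equation}\label{third}
|u(\omega)-u(\omega')|\le2|h\iota(\omega)-h\iota(\omega')|^{1/3}.
\end{equation}

Let $D\subset[0,1]^n$ be the $n$th power of the Cantor set of measure $1/2$ obtained by removing middle intervals of length $4^{-k}$ at the $k$th stage. The $2^{nk}$ cubes of generation $k$ carry equal parts of the measure of $D$, and their mutual distances are at least $4^{-k}$. Match them, respecting inclusions, with the $2^{nk}$ equal subintervals of $[0,2]$. We obtain a change of variables $\pi:D\to[0,2]$ which multiplies measure by a constant and satisfies $|\pi(x)-\pi(y)|\le4|x-y|^{1/2}$. The chart $j:=\pi^{-1}h\iota$ has $|j(A)|=|D|/2$, and the required estimate follows from \eqref{third}.
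\end{proof}

We will use the following extension property. If $\varphi$ is defined on a subset of $\frac12Q$ and satisfies
\begin{equation}\label{ext}
|\varphi|\le H\ell^{1/6},\qquad[\varphi]_{1/6}\le H,
\end{equation}
then it extends to a function on $\R^n$ which vanishes outside $Q$ and satisfies \eqref{ext} with $C_nH$ instead of $H$. To see this, apply McShane's extension, truncate it, and multiply by a Lipschitz cut-off.

Call $(j,v)$ a \emph{model} if $j$ is a chart of $\Omega$, $v:\R^n\to[a,b]$ satisfies $[v]_{1/6}<\infty$, and $v\circ j=u$ a.e. Apply Lemma \ref{block} with $A=\Omega$, extend $u\circ j^{-1}-a$, add $a$, and truncate to $[a,b]$. This gives a model $(j_0,v_0)$ with $v_0=a$ outside a cube. It remains to fill the part of $\R^n$ missed by the chart. This is where the absence of gaps in the range of $u$ is used.

\begin{lemma}\label{fill}
Let $(j,v)$ be a model, $B$ a ball, and $\eta>0$. There is a model $(j',v')$ such that $v'=v$ outside $B$,
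\begin{equation}\label{small}
\|v'-v\|_\infty\le\eta,\qquad[v']_{1/7}\le[v]_{1/7}+\eta,\qquad\mu\{j'\ne j\}\le\eta,
\end{equation}
and $|B\setminus j'(\Omega)|\le\eta$.
\end{lemma}

\begin{proof}
Let $E:=j(\Omega)$; we may assume that $|B\setminus E|>0$. It suffices to obtain the statement with the last inequality replaced by
\begin{equation}\label{gain}
|B\setminus j'(\Omega)|\le(1-c/2)|B\setminus E|+\eta,
\end{equation}
where $c$ is from Lemma \ref{block}. Indeed, this step can then be repeated finitely many times with smaller values of $\eta$.

For every small dyadic $\ell$ we can choose disjoint half-open dyadic cubes $Q_1,\dots,Q_N\subset B$ of side length $\ell$ whose union $G$ satisfies
$$|G\setminus E|\ge|B\setminus E|/2,\qquad |G\cap E|\to0\quad\text{as }\ell\to0.$$
Let $x_i$ be the centre of $Q_i$. Since $v(x_i)$ belongs to the essential range of $u$, Lemma \ref{disj} provides disjoint sets
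$$S_i\subset\{|u-v(x_i)|<\ell^{1/6}\}$$
of positive measure, whose union $S$ has measure at most $\ell$. Put
$$A_i:=S_i\cup\big(j^{-1}(Q_i)\setminus S\big).$$
These sets are disjoint, and $|u-v(x_i)|\le H\ell^{1/6}$ a.e.\ on $A_i$, where $H$ depends only on $n$ and $[v]_{1/6}$.

On $A_i$ let $j'$ be the chart into $\frac12Q_i$ given by Lemma \ref{block}, and elsewhere let $j':=j$. Then $j'$ is a chart of $\Omega$, because $j$ maps the complement of $\bigcup A_i$ outside $G$. On $j'(A_i)$ the function $u\circ(j')^{-1}-v$ satisfies \eqref{ext} with the constant $CH$. Extend it so that it vanishes outside $Q_i$, and let $\varphi$ be the sum of these extensions. Then $|\varphi|\le CH\ell^{1/6}$ and $[\varphi]_{1/6}\le CH$. Therefore
$$[\varphi]_{1/7}\le CH\ell^{1/42}.$$
Let $v'$ be the truncation of $v+\varphi$ to $[a,b]$. Then $(j',v')$ is a model, and $v'=v$ outside $B$.

We have $\{j'\ne j\}\subset S\cup j^{-1}(G\cap E)$. Since $j$ and $j^{-1}$ preserve null sets and both $\mu(\Omega)$ and $|E|$ are finite, $\mu\{j'\ne j\}$ and $|j(S)|$ tend to zero with $\ell$. This gives \eqref{small} for small $\ell$. Finally, $j'(\Omega)$ contains $E\setminus(G\cup j(S))$ and a subset of $G$ of measure at least $c|G|$. Hence
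$$|B\setminus j'(\Omega)|\le|B\setminus E|-c|G\setminus E|+|G\cap E|+|j(S)|,$$
which gives \eqref{gain} for small $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
Starting from $(j_0,v_0)$, obtain $(j_m,v_m)$ from $(j_{m-1},v_{m-1})$ by Lemma \ref{fill}, with the ball $B_m:=\{|x|<m\}$ and a number $\eta_m\le2^{-m}$. Choose $\eta_m$ so small that $\mu(N)\le\eta_m$ implies $|j_k(N)|\le2^{-m}$ for all $k<m$.

The functions $v_m$ converge uniformly to a function $v$ with $[v]_{1/7}<\infty$ and
$$|v(x)-v_0(x)|\le\sum_{m>|x|}2^{-m}\le2^{1-|x|}.$$
The sets $\Omega_m:=\{j_k=j_m\text{ for all }k\ge m\}$ increase to a set of full measure. Define $j:=j_m$ on $\Omega_m$. Then $j$ is a change of variables onto its image, and $v\circ j=u$ a.e. Moreover,
$$|B_m\setminus j(\Omega)|\le|B_m\setminus j_m(\Omega)|+|j_m(\Omega\setminus\Omega_m)|\le2^{-m}+\sum_{k>m}2^{-k}\to0.$$
So $j(\Omega)$ has full measure in $\R^n$.
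\end{proof}

\subsection{Proof of Theorem \ref{max}}
We need one more necessary condition. It is the usual argument which excludes jumps of the exponent.

\begin{lemma}\label{conn}
If $q(\cdot)\in\PP$, then $R(q)$ is an interval contained in $(1,\infty]$.
\end{lemma}

\begin{proof}
By Theorem \ref{logH}, $q_->1$. If $R(q)$ is not an interval, there are $a<b$ such that the sets $E:=\{1/q\le a\}$ and $E':=\{1/q\ge b\}$ have positive measure and cover $\R^n$ up to a null set. Fix a small side length. The proportion of $E$ in a cube of this size depends continuously on the centre. It is close to $1$ at a density point of $E$, and close to $0$ at a density point of $E'$. So there are arbitrarily small cubes $Q$ with $|Q\cap E|=|Q\cap E'|=|Q|/2$. For them,
$$\|\chi_{Q\cap E'}\|\le(|Q|/2)^b,\qquad\|M\chi_{Q\cap E'}\|\ge\tfrac12\|\chi_{Q\cap E}\|\ge\tfrac12(|Q|/2)^a.$$
Letting $|Q|\to0$ shows that $M$ is unbounded.
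\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
(a) A change of variables preserves the essential range, so necessity follows from Lemma \ref{conn}. For sufficiency, apply Proposition \ref{cont} to $u:=1/p$, and let $\sigma:=j^{-1}$. Then $1/(p\circ\sigma)=v$ a.e., and $p\circ\sigma\in\PP$ by Theorem \ref{logH}.

(b) Clearly (ii)$\Rightarrow$(i). Assume (i), and let $I:=R(q)$. This is an interval by Lemma \ref{conn}, and $\Sigma(p)=\Sigma(q)$ by Theorem \ref{main}. If $I=\{\infty\}$, then $R(p)=I$. Otherwise $R(p)\cup\{2\}=I\cup\{2\}$. Since $R(p)$ is closed and non-empty, it equals $I$ or $I\cup\{2\}$. This proves (iii).

Assume (iii). If $R(p)=I$, then (ii) follows from (a). Otherwise $2\notin I$ and $\Lp\cong X'\oplus L^2$, where $X'$ is the band over $\{p\in I\}$. As $I$ contains a point of $(1,\infty)$, Lemma \ref{sub}(i) gives $\Lp\cong X'$. It remains to apply (a) to $X'$.
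\end{proof}

\end{document}
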